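\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ric}{Ric}

\title[A moving level in the quasi-spherical equation]{A Moving Level in the Quasi-Spherical Equation: A Short Proof of the Wang--Wei Deformation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Wang and Wei proved that a boundary mean curvature with large harmonic mean can be made large at every point by attaching a neck with controlled scalar curvature. Their proof rests on a Nash--Moser iteration. We give a proof without iteration: the part of the rescaled mean curvature that lies below a linearly falling level vanishes in finite time, by one ordinary differential inequality. The argument needs only that the mean curvature be large outside a set of small volume. The same method recovers their $L^p$-to-$L^\infty$ estimate and their harmonic mean bound for fill-ins, with constants at least as good as theirs.
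\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the scalar curvature of a compact manifold limits how mean convex its boundary can be. The model result is the theorem of Shi and Tam \cite{ST} on the positivity of the Brown--York quasi-local mass. Such results concern Bartnik data $(\Sigma,\gamma,H)$, where $\gamma$ is the metric of the boundary $\Sigma$ and $H$ is its mean curvature. A common strategy is to attach a neck along which the data become easier to handle; see \cite{ST,SWW}. This paper gives a short proof of a recent theorem of this kind, due to Wang and Wei \cite{WW}.

Throughout, $(\Sigma^n,\gamma)$ is a closed connected Riemannian manifold with $n\geq2$ and volume $V$. Mean curvature is signed so that it is positive on the boundary of a Euclidean ball. We put $N=\max\{n,3\}$ and $q=2N/(N-2)$. As in \cite{WW}, the Sobolev constant $C_S$ is the largest constant such that
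\begin{equation}\label{sob}
C_S\norm{v-\bar v}_{L^q}^2\leq\norm{\nabla v}_{L^2}^2\qquad\text{for all }v\in W^{1,2}(\Sigma),
\end{equation}
where $\bar v$ is the average of $v$. Connectedness, which is implicit in \cite{WW}, is equivalent to $C_S>0$.

\begin{defn}
A cobordism from $(\gamma_0,H_0)$ to $(\gamma_1,H_1)$ is a smooth metric on $\Sigma\times[0,1]$ for which the boundary component $\Sigma\times\{i\}$ has induced metric $\gamma_i$ and mean curvature $H_i$, for $i=0,1$.
\end{defn}

Our main result is the following. Its last assertion is \cite[Theorem 1.2]{WW}.

\begin{thm}\label{main}
For each $\kappa>0$ there is $\varepsilon=\varepsilon(n,\kappa,C_S,V)>0$ with the following property. If $H$ is a smooth positive function on $\Sigma$ and
\begin{equation}\label{hyp}
\Vol\{H<4\kappa\}\leq\varepsilon,
\end{equation}
then there is a cobordism $g$ from $(\gamma,-H)$ to $(2^{4/(n+1)}\gamma,\widetilde H)$ with
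\[
\widetilde H\geq\kappa,\qquad R_g\geq\min\Big\{\min_\Sigma R_\gamma,\ 2^{-\frac4{n+1}}\min_\Sigma R_\gamma\Big\}.
\]
In particular, for every $p>0$, such a cobordism exists whenever
\[
\Big(\int_\Sigma H^{-p}\,d\mu_\gamma\Big)^{-\frac1p}\geq C:=4\kappa\,\varepsilon^{-\frac1p}.
\]
\end{thm}

Condition \eqref{hyp} allows $H$ to be arbitrarily close to zero on the exceptional set, so it is weaker than any of the integral conditions. The same neck also yields the companion result \cite[Theorem 1.3]{WW}. We include it for completeness; its proof is that of Wang and Wei.

\begin{thm}[Wang--Wei]\label{reaction}
Let $H$ be smooth and positive, and let $\delta<\min_\Sigma R_\gamma$. There is a cobordism $g$ from $(\gamma,-H)$ to $(2^{4/(n+1)}\gamma,\widetilde H)$ with $\widetilde H>0$, $R_g\geq\min\{\delta,2^{-4/(n+1)}\delta\}$, and
\[
\widetilde H^2\geq\frac{n\big(2^{\frac{2(n-1)}{n+1}}-1\big)}{4(n-1)}\Big(\min_\Sigma R_\gamma-\delta\Big),
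\qquad
\int_\Sigma H\,d\mu_\gamma\leq2\int_\Sigma\widetilde H\,d\mu_\gamma.
\]
\end{thm}

The necks are quasi-spherical metrics in the sense of Bartnik \cite{Bar}. Wang and Wei found a homothetic path of metrics along which Bartnik's equation reduces to $\partial_su=u^2\Delta u$. We use their neck, but take as the unknown $w=1/u$, which is the mean curvature of the slices up to a function of $s$. It satisfies
\begin{equation}\label{weq}
\partial_sw=\dv\big(w^{-2}\nabla w\big).
\end{equation}
All the analysis needed for Theorem \ref{main} is contained in the next statement.

\begin{prop}\label{key}
Given $K,T>0$, there is an explicit $\varepsilon=\varepsilon(N,K,T,C_S,V)>0$ such that every smooth positive solution of \eqref{weq} on $\Sigma\times[0,T]$ with $\Vol\{w(\cdot,0)<2K\}\leq\varepsilon$ satisfies $w(\cdot,T)\geq K$.
\end{prop}

In place of Proposition \ref{key}, Wang and Wei prove an $L^p$-to-$L^\infty$ estimate for $\partial_tu=u^m\Delta u$ \cite[Theorem 1.4]{WW}. We do not need that estimate for Theorem \ref{main}, but our method gives it as well. Set
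\[
\alpha=\frac{N+2}2,\qquad c_N=\Big(\frac43\Big)^N\alpha^\alpha.
\]

\begin{thm}\label{smoothing}
Let $m\geq0$ and $p>0$ with $p+m\geq1$. Let $u$ be a smooth positive solution of $\partial_tu=u^m\Delta u$ on $\Sigma\times[0,T]$, and put $I=\int_\Sigma u(\cdot,0)^p\,d\mu_\gamma$. Then
\begin{equation}\label{linfty}
\max_\Sigma u(\cdot,T)\leq2^{\frac1p}\max\bigg\{\Big(\frac{4I}V\Big)^{\frac1p},\ \Big(\frac{c_NI}{(C_ST)^{N/2}}\Big)^{\frac2{2p+mN}}\bigg\}.
\end{equation}
\end{thm}

Estimates of this type are usually proved by Moser iteration, as in \cite{WW}, in \cite{GM} for the porous medium equation, and in \cite{IPS} for ultrafast diffusion equations such as \eqref{weq}. Another route combines B\'enilan--Crandall time monotonicity with bounds for a Green function; see \cite{BV,BE}. We use none of these tools.

The motivation for Theorem \ref{main} comes from fill-ins. A \emph{fill-in} of $(\Sigma,\gamma,H)$ is a compact Riemannian manifold whose boundary is $(\Sigma,\gamma)$ and has mean curvature $H$. Let $\eta(\Sigma,\gamma,\sigma)$ be the supremum of $\min_\Sigma H$ over all fill-ins with $R\geq\sigma$. Gromov \cite{Gro} conjectured that it is finite, and Miao \cite{Miao21} proved this using \cite{SWW}. Bounds for the total mean curvature have since been obtained in \cite{Baer,FHH} and, by combining \cite{FHH} with Theorem \ref{reaction}, in \cite{WW}; we do not revisit them. Theorem \ref{smoothing} gives the following form of the harmonic mean bound \cite[Theorem 1.6]{WW}.

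\begin{thm}\label{fillin}
Let $\sigma\leq0$ and $H>0$, and suppose that $(\Sigma,\gamma,H)$ has a fill-in with $R\geq\sigma$. Put
\[
\sigma_*=\min\Big\{\sigma,\min_\Sigma R_\gamma\Big\},\qquad P=1+\frac{4n(n-1)}{(n+1)^2},\qquad B=\frac1n\,\eta\big(\Sigma,P^{\frac2{n-1}}\gamma,\sigma_*\big).
\]
Then, for every $p>0$,
\begin{equation}\label{harmonic}
\int_\Sigma H^{-p}\,d\mu_\gamma\geq\min\bigg\{\frac{V}{8(3nB)^{p}},\ \frac{C_S^{N/2}}{2^{1+N/p}\alpha^\alpha(3nB)^{p+N}}\bigg\}.
\end{equation}
\end{thm}

Let $\Rad(\Sigma,\gamma)$ be the hyperspherical radius, that is, the supremum of the radii of round $n$-spheres onto which $(\Sigma,\gamma)$ has a $1$-Lipschitz map of nonzero degree. As in \cite[Corollary 1.7]{WW}, the bound becomes explicit for spin fill-ins.

\begin{cor}\label{spin}
If the fill-in in Theorem \ref{fillin} is spin, then \eqref{harmonic} holds with
\[
B=\Big(\frac{-\sigma_*}{n(n+1)}+\Rad(\Sigma,\gamma)^{-2}\Big)^{\frac12}.
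\]
\end{cor}

Let us describe the idea of the proof of Proposition \ref{key}. Equation \eqref{weq} degenerates only where $w$ is large, and such points do not matter for a lower bound. We therefore look only at the part $v$ of $w$ below a level that falls at constant speed from $2K$ to $K$. Then $\int v^2$ decreases for two reasons: diffusion removes a multiple of $\int|\nabla v|^2$, and the motion of the level removes a multiple of $\int v$. Together these terms dominate a power of $\int v^2$ with exponent \emph{less than one}, so $v$ vanishes in finite time.

The ingredients have classical sources. Truncation at a level is due to De Giorgi \cite{DG}, and the use of interpolation between $\int|\nabla v|^2$ and $\int v$ to obtain a differential inequality is due to Nash \cite{Nash}. The idea of replacing De Giorgi's iteration by a differential inequality for continuously varying levels appears in the work of Perthame and Vasseur \cite{PV}, who introduce an additional continuous parameter. Here a single level suffices, and time is the only parameter.

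\medskip

{\it Organization.}
Section \ref{s2} contains the proofs of Proposition \ref{key} and Theorem \ref{smoothing}. In Section \ref{s3} we build the neck and prove Theorems \ref{main} and \ref{reaction}. Section \ref{s4} treats fill-ins, and Section \ref{s5} checks that \eqref{linfty} and \eqref{harmonic} imply the estimates of \cite{WW} with their stated constants. Theorem \ref{main} depends only on Proposition \ref{key} and Lemma \ref{neck}.

\section{Proofs of Proposition \ref{key} and Theorem \ref{smoothing}}\label{s2}

Integrals and norms are taken over $(\Sigma,\gamma)$ at a fixed time, and $r_+=\max\{r,0\}$. The truncations $v$ below are Lipschitz, and $\int v^2$ is a $C^1$ function of time because $r\mapsto r_+^2$ is $C^1$.

\begin{proof}[Proof of Proposition \ref{key}]
Set
\[
v=\Big(2K-\frac{Ks}T-w\Big)_+,\qquad E(s)=\int v^2.
\]
Then $0\leq v\leq2K$. Where $v>0$, we have $w<2K$ and $\nabla v=-\nabla w$. Integration by parts gives
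\begin{equation}\label{energy}
-E'=2\int w^{-2}|\nabla v|^2+\frac{2K}T\int v\ \geq\ \frac1{2K^2}\norm{\nabla v}_{L^2}^2+\frac{2K}T\norm{v}_{L^1}.
\end{equation}
By \eqref{sob} and $\bar v\leq2K$,
\[
\norm{v}_{L^q}^2\leq2\norm{v-\bar v}_{L^q}^2+2V^{\frac2q}\bar v^2\leq\frac2{C_S}\norm{\nabla v}_{L^2}^2+4KV^{-\frac2N}\norm{v}_{L^1}.
\]
Hence both $\norm{v}_{L^q}^2$ and $\norm{v}_{L^1}$ are at most $c|E'|$, where $c=4K^2/C_S+2TV^{-2/N}+T/(2K)$. H\"older's inequality now yields
\[
E\leq\norm{v}_{L^q}^{\frac{2N}{N+2}}\norm{v}_{L^1}^{\frac4{N+2}}\leq\big(c|E'|\big)^{\frac{N+4}{N+2}}.
\]
Since $E'\leq0$, this says that
\[
\frac d{ds}E^{\frac2{N+4}}\leq-\frac2{(N+4)c}\qquad\text{as long as }E>0.
\]
Moreover $E(0)\leq4K^2\Vol\{w(\cdot,0)<2K\}\leq4K^2\varepsilon$. With
\[
\varepsilon=\frac1{4K^2}\Big(\frac{2T}{(N+4)c}\Big)^{\frac{N+4}2},
\]
we conclude that $E(T)=0$, which means $w(\cdot,T)\geq K$.
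\end{proof}

For Theorem \ref{smoothing} we repeat this computation with a rising level. The initial value of $E$ is no longer controlled, so we also use Nash's observation that an $L^1$ bound makes $E$ come down from infinity in finite time.

\begin{proof}[Proof of Theorem \ref{smoothing}]
The function $y=u^p$ satisfies
\[
\partial_ty=\dv(u^m\nabla y)-p(p+m-1)u^{p+m-2}|\nabla u|^2\leq\dv(u^m\nabla y).
\]
In particular, $\int y\leq I$ at all times. Put $k=\frac12\max_\Sigma y(\cdot,T)$. Then \eqref{linfty} is equivalent to
\begin{equation}\label{lower}
I\geq\min\Big\{\frac{Vk}4,\ c_N^{-1}(C_ST)^{\frac N2}k^{1+\frac{mN}{2p}}\Big\},
\end{equation}
so we may assume that $I\leq Vk/4$. Set
\[
\beta=\frac kT,\qquad v=(y-k-\beta t)_+,\qquad E=\int v^2,\qquad Y=\int v\leq I.
\]
By the maximum principle $\max_\Sigma y(\cdot,t)\geq2k$, so $E>0$ on $[0,T)$.

The set $\{v>0\}$ has volume at most $I/k\leq V/4$, so $Y^2\leq VE/4$. By \eqref{sob} and H\"older's inequality,
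\[
\frac34E\leq\int(v-\bar v)v\leq\norm{v-\bar v}_{L^q}\norm{v}_{L^{\frac{2N}{N+2}}}\leq C_S^{-\frac12}\norm{\nabla v}_{L^2}Y^{\frac2N}E^{\frac12-\frac1N}.
\]
Since $u^m\geq k^{m/p}$ where $v>0$, the computation in \eqref{energy} gives
\[
-\frac12E'\geq k^{\frac mp}\norm{\nabla v}_{L^2}^2+\beta Y\geq bE^{1+\frac2N}Y^{-\frac4N}+\beta Y,\qquad b=\frac9{16}C_Sk^{\frac mp}.
\]
Define $E_*$ by $bE_*^{1+2/N}=\beta I^{1+4/N}$, and let $F=E/E_*$ and $z=Y/I\in(0,1]$. Then
\[
-\frac{E_*}{2\beta I}F'\geq F^{\frac{N+2}N}z^{-\frac4N}+z\geq\max\Big\{F^{\frac{N+2}N},F^{\frac{N+2}{N+4}}\Big\}.
\]
For the first entry of the maximum we used $z\leq1$. The second is the geometric mean of the two summands with weights $N/(N+4)$ and $4/(N+4)$. Separating variables on $[0,T)$, we obtain
\[
\frac{2\beta IT}{E_*}\leq\int_0^1F^{-\frac{N+2}{N+4}}\,dF+\int_1^\infty F^{-\frac{N+2}N}\,dF=N+2,
\]
that is, $kI\leq\alpha E_*$. Raise this to the power $\alpha$ and use $E_*^\alpha=(\beta/b)^{N/2}I^{\alpha+1}$. The result is $I\geq\alpha^{-\alpha}k(bT)^{N/2}$, whose right-hand side is the second entry in \eqref{lower}.
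\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{reaction}}\label{s3}

The following lemma describes the neck of \cite{WW} in the variable $w$. Theorem \ref{main} uses only the case $\lambda=0$.

\begin{lem}\label{neck}
Let $H$ be smooth and positive, and let $\lambda\geq0$ be a constant. The problem
\begin{equation}\label{ivp}
\partial_sw=\dv\big(w^{-2}\nabla w\big)+\lambda w^{-1},\qquad w(\cdot,0)=H,
\end{equation}
has a smooth solution on $\Sigma\times[0,\infty)$ with $w>\sqrt{2\lambda s}$. Define
\[
f(s)=\Big(1+\frac{n-1}ns\Big)^{\frac1{n-1}},\qquad g=f^{3-n}w^{-2}ds^2+f^2\gamma.
\]
Then the mean curvature $h$ of $\Sigma\times\{s\}$, as the boundary of the region below it, and the scalar curvature of $g$ are
\[
h=f^{-\frac{n+1}2}w,\qquad R_g=f^{-2}(R_\gamma-2\lambda).
\]
\end{lem}

\begin{proof}
By the classical theory of quasilinear parabolic equations \cite[Chapter V]{LSU}, \eqref{ivp} has a smooth solution that continues as long as $w$ stays in a compact subset of $(0,\infty)$. Comparison with spatially constant solutions gives
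\[
(\min H)^2+2\lambda s\leq w^2\leq(\max H)^2+2\lambda s,
\]
so the solution exists for all $s\geq0$.

Write $g=\varphi^2ds^2+\gamma_s$, where $\varphi=f^{(3-n)/2}w^{-1}$ and $\gamma_s=f^2\gamma$. The slices are umbilic, so their second fundamental form satisfies $|A|^2=h^2/n$. Since $nf'=f^{2-n}$,
\[
h=\frac{nf'}{f\varphi}=f^{-\frac{n+1}2}w,\qquad
\frac{\partial_sh}\varphi=f^{-2}w\,\partial_sw-\frac{n+1}{2n}h^2.
\]
Let $\nu=\varphi^{-1}\partial_s$. The variation formula $\partial_sh=-\Delta_{\gamma_s}\varphi-(|A|^2+\Ric(\nu,\nu))\varphi$ and the Gauss equation $2\Ric(\nu,\nu)=R_g-R_{\gamma_s}+h^2-|A|^2$ give
\[
R_g=R_{\gamma_s}-\frac{n+1}nh^2-\frac2\varphi\big(\partial_sh+\Delta_{\gamma_s}\varphi\big)
=f^{-2}\Big(R_\gamma-2w\big(\partial_sw+\Delta_\gamma w^{-1}\big)\Big).
\]
By \eqref{ivp}, $\partial_sw+\Delta_\gamma w^{-1}=\lambda w^{-1}$.
\end{proof}

Now take
\[
T=\frac n{n-1}\Big(2^{\frac{2(n-1)}{n+1}}-1\Big),\qquad\text{so that}\quad f(T)^{\frac{n+1}2}=2.
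\]
After $[0,T]$ is identified with $[0,1]$, the metric $g$ is a cobordism from $(\gamma,-H)$ to $(2^{4/(n+1)}\gamma,\widetilde H)$, where $\widetilde H=\frac12w(\cdot,T)$. On this neck $2^{-4/(n+1)}\leq f^{-2}\leq1$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda=0$. Then $R_g=f^{-2}R_\gamma$ has the required lower bound. Let $\varepsilon$ be given by Proposition \ref{key} for this $T$ and $K=2\kappa$. Under \eqref{hyp} we get $w(\cdot,T)\geq2\kappa$, so $\widetilde H\geq\kappa$. The last assertion follows from Chebyshev's inequality, $\Vol\{H<4\kappa\}\leq(4\kappa)^p\int H^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reaction}]
Take $2\lambda=\min_\Sigma R_\gamma-\delta$. Then $R_g\geq f^{-2}\delta$ and $\widetilde H^2\geq\lambda T/2$, which are the stated pointwise bounds. Integrating \eqref{ivp} over $\Sigma$ shows that $\int w$ is nondecreasing, so $\int H\leq2\int\widetilde H$.
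\end{proof}

\section{Proofs of Theorem \ref{fillin} and Corollary \ref{spin}}\label{s4}

As in \cite{WW}, we attach the neck to the fill-in and smooth the corner. We use Miao's mollification \cite[Section 3]{Miao02} in the following form. Suppose that two smooth metrics are glued along a closed hypersurface, where they induce the same metric and the same mean curvature with respect to a common normal direction. Then the glued metric is a uniform limit of smooth metrics $g_j$ that agree with it outside strips shrinking to the hypersurface, and whose scalar curvatures are bounded below independently of $j$.

\begin{proof}[Proof of Theorem \ref{fillin}]
Let $\Omega$ be the fill-in, which we may take to be connected. Attach the neck of Lemma \ref{neck} with $\lambda=0$ and $0\leq s\leq T$, where now $T=4n^2/(n+1)^2$. Since $f(T)^{n-1}=P$, the new boundary metric is $P^{2/(n-1)}\gamma$. Away from the corner we have $R\geq\sigma_*$, because $f\geq1$ and $\sigma_*\leq0$.

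Let $g_j$ be the mollified metrics. Choose uniformly bounded smooth functions $\psi_j\geq(\sigma_*-R_{g_j})_+$ supported in shrinking strips, and solve
\[
\frac{4n}{n-1}\Delta_{g_j}\zeta_j+\psi_j\zeta_j=0,\qquad\zeta_j=1\ \text{ on the boundary}.
\]
As $\psi_j\to0$ in $L^{(n+1)/2}$, the Sobolev inequality makes this Dirichlet problem uniformly coercive for large $j$. Hence the solution exists, $\zeta_j\geq1$, and $\zeta_j\to1$ in $W^{1,2}$. Near the boundary $\zeta_j$ is harmonic for a fixed metric, so the convergence is $C^1$ there. The metrics $\zeta_j^{4/(n-1)}g_j$ have the same boundary metric as before, and scalar curvature
\[
\zeta_j^{-\frac4{n-1}}(R_{g_j}+\psi_j)\geq\sigma_*.
\]
Their boundary mean curvatures converge uniformly to $h(\cdot,T)$. By the definition of $B$,
\begin{equation}\label{minh}
\min_\Sigma h(\cdot,T)\leq nB.
\end{equation}

With $\theta=(n-1)/(n+1)$ we have $P=1+2\theta+2\theta^2\leq e^{2\theta}$, so $f(T)^{(n+1)/2}=P^{1/(2\theta)}<3$. Thus \eqref{minh} gives $\min_\Sigma w(\cdot,T)\leq3nB$. The function $u=1/w$ solves $\partial_su=u^2\Delta u$ with $u(\cdot,0)=1/H$. We may therefore apply \eqref{lower} with $m=2$, $I=\int H^{-p}$ and $k\geq\frac12(3nB)^{-p}$. Since $T\geq16/9$, we have $c_N^{-1}T^{N/2}\geq\alpha^{-\alpha}$, and \eqref{harmonic} follows.
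\end{proof}

\begin{proof}[Proof of Corollary \ref{spin}]
A spin fill-in of data $(\Sigma^n,\gamma',H')$ with $R\geq\sigma_*$, where $\sigma_*\leq0$, satisfies
\begin{equation}\label{rad}
\min_\Sigma H'\leq n\Big(\frac{-\sigma_*}{n(n+1)}+\Rad(\Sigma,\gamma')^{-2}\Big)^{\frac12}.
\end{equation}
This is due to Gromov \cite{Gro} for $\sigma_*=0$ and, up to scaling, to Brendle, Tsiamis, and Wang \cite{BTW} for $\sigma_*<0$. The fill-ins constructed above are diffeomorphic to $\Omega$, hence spin, and $\Rad(\Sigma,P^{2/(n-1)}\gamma)\geq\Rad(\Sigma,\gamma)$. So \eqref{minh} holds with the stated $B$, and the rest of the proof is unchanged.
\end{proof}

A recent preprint of Jiang and Wang \cite{JW} establishes \eqref{rad} for all oriented fill-ins. With their result, the same proof gives Corollary \ref{spin} with ``oriented'' in place of ``spin''.

\section{Comparison with the constants of Wang and Wei}\label{s5}

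Nothing in this section is needed for the proofs above.

\subsection*{The smoothing estimate}
Assume $p+m>1$, and put
\[
d=2p+mN,\qquad \xi=\frac{mN}{2p},\qquad D=\Big(\frac{I}{(C_ST)^{N/2}}\Big)^{\frac2d},\qquad Q=\Big(\frac{2^NI}V\Big)^{\frac1p}.
\]
The upper bound in \cite[Theorem 1.4]{WW} at time $T$ equals
\[
C'D\Big(1+(Q/D)^{\frac dN}\Big)^{\frac{N+2}d},\qquad
C'=2^{\frac{2\alpha^2}d}\exp\Big[\frac{N+1}{4p}\Big(\frac mp+\frac1{p+m-1}\Big)\Big],
\]
and so it is at least $C'\max\{Q,D\}$. Our bound \eqref{linfty} is at most $\max\{Q,2^{1/p}c_N^{2/d}D\}$, because $8\leq2^N$. Since $C'\geq1$ and $(C')^{d/2}\geq2^{\alpha^2}e^{\xi(1+\xi)/2}$, it suffices to show that
\[
2^{1+\xi}c_N\leq2^{\alpha^2}e^{\xi(1+\xi)/2}.
\]
First, $\xi\log2-\frac12\xi(1+\xi)\leq\frac12(\log2-\frac12)^2<\log\frac32$, so $2^{1+\xi}\leq3e^{\xi(1+\xi)/2}$. Second, $\frac{16}9\alpha\leq\frac45\,2^\alpha$ for $\alpha\geq\frac52$, so
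\[
3c_N=\frac{27}{16}\Big(\frac{16\alpha}9\Big)^\alpha\leq\frac{27}{16}\Big(\frac45\Big)^{\frac52}2^{\alpha^2}<2^{\alpha^2}.
\]

\subsection*{The fill-in estimate}
By scaling, our $B$ is the quantity called $B$ in \cite[Theorem 1.6]{WW}. Put
\[
X=C_S^{\frac N2}B^{-(p+N)},\qquad Z=2^{-N}VB^{-p},\qquad\omega=\frac{2p}{N(p+N+2)}.
\]
The lower bound in that theorem equals $C(N,p)\min\{X,Z(Z/X)^\omega\}$, where
\[
C(N,p)=2^{-(\alpha+1)^2}(3N+3)^{-(p+N)}\exp\Big(-\frac{3(N+1)(p+N)}{4p^2}\Big).
\]
Considering the cases $Z\leq X$ and $Z\geq X$, we see that it is at most $C(N,p)\min\{X,Z\}$. The right-hand side of \eqref{harmonic} is
\[
\min\Big\{2^{N-3}(3n)^{-p}Z,\ 2^{-1-\frac Np}\alpha^{-\alpha}(3n)^{-(p+N)}X\Big\}.
\]
Both coefficients are at least $C(N,p)$, because $n\leq N$, $2\alpha^\alpha\leq2^{(\alpha+1)^2}$ and $\log2<\frac34$. Hence Theorem \ref{fillin} and Corollary \ref{spin} imply \cite[Theorem 1.6 and Corollary 1.7]{WW}.

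\end{document}
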